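\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\lra}{\leftrightarrow}
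\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Stationary distributions of the meteor process]{Stationary distributions and domains of attraction for the meteor process on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The meteor process on $\Z^d$ is studied for arbitrary initial distributions, with no assumption of shift invariance, finite moments or moderate growth. A necessary and sufficient condition for convergence in distribution is given. All stationary distributions are shown to be mixtures of constant multiples of a single shift invariant field, which answers a question of Burdzy. A deterministic initial state leads to a limit if and only if its averages over centered Euclidean balls converge. The proofs rest on a local limit theorem that holds beyond the diffusive scale. In the stationary regime, the net flow across an edge of $\Z^d$ and the displacement of a tracer particle on $\Z$ are shown to have exponential tails, uniformly in time. This proves two conjectures of Burdzy.
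\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The meteor process describes random transport of mass on a lattice. Its state at time $t$ is a collection $\calM_t=\{M^x_t, x\in\Z^d\}$ of non-negative masses. Each vertex is hit at the times of its own Poisson process of rate one, independently of the other vertices. A hit empties the vertex and sends the fraction $1/(2d)$ of its mass to each neighbor. The process is well defined for every initial state in $[0,\infty)^{\Z^d}$.

Burdzy \cite{B} constructed a stationary distribution $Q_\infty$ with mean mass one. He proved convergence to $Q_\infty$ from shift invariant initial distributions with mean one under which the mass of a cube of side $n$ has variance $O(n^\alpha)$, for some $\alpha<2d$. Multiplying all masses by $c$ gives another stationary distribution $Q^{(c)}$. He asked in \cite[Remark 3.3]{B} whether there are stationary distributions with mean one other than mixtures of the $Q^{(c)}$.

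We remove all assumptions on the initial distribution. Let
\[
G_t=\Big(\frac{d}{2\pi t}\Big)^{d/2}\sum_{|y|\le t} e^{-d|y|^2/(2t)}M^y_0 .
\]
Our main result, Theorem \ref{main}, says that $\calM_t$ converges in distribution if and only if $G_t$ does. If $\nu$ is the limit law of $G_t$, then the limit law of $\calM_t$ is $\int Q^{(c)}\nu(\mathrm{d}c)$. It follows that \emph{every} stationary distribution is such a mixture, whether or not its mean is finite.

Section \ref{sec:pre} collects the basic properties of the process. Section \ref{sec:llt} contains the local limit theorem on which the main result depends. In Section \ref{sec:conv} we prove the main result, restate the criterion in terms of averages over balls, and give a rate of convergence. In Section \ref{sec:flow} we obtain exponential tail bounds for the stationary flow across an edge, in every dimension, and for the tracer particle on $\Z$. For $d=1$, the second moment of the flow and the moments of order less than two of the tracer were bounded in \cite{B}, and bounds on all moments were conjectured in \cite[Remark 5.3 (i)]{B}. Section \ref{sec:gen} extends the main theorem to all irreducible redistribution rules with finite range and mean zero.

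The name of the model comes from \cite{BBPS}, which deals with finite graphs. As pointed out in \cite{BB}, the model is a case of the potlatch process of Liggett and Spitzer \cite{LS}; see also \cite{HL} and \cite[Ch.~IX]{L}. Liggett and Spitzer had constructed $Q^{(c)}$, computed its covariances, and proved convergence to it from shift invariant ergodic distributions with mean $c$. Sufficient conditions for convergence without shift invariance were found by Roussignol \cite{R} and by Cox, Klenke and Perkins \cite{CKP}. The latter authors assume that the initial state has a global density in an $L^2$ sense. Banerjee and Burdzy \cite{BB} obtained rates of convergence for uncorrelated initial masses with a common mean and bounded second moments, and asked for rates from more general states. Andjel \cite{A} described the invariant measures with finite first moment for the dual smoothing process. We know of no earlier necessary and sufficient condition for convergence of the meteor process, and of no earlier description of all its stationary distributions.

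Our main tool is a factorization. The fraction of the mass at $y$ that is found at $x$ at time $t$ is close to the heat kernel multiplied by a stationary random field evaluated at $(x,t)$. Local limit theorems of this form were proved for balanced random environments by Deuschel and Guo \cite{DeG} and for stochastic flows by Dunlap and Gu \cite{DuG}. To dispense with moment assumptions, we need a small \emph{relative} error for $|x-y|$ much larger than $\sqrt t$. We obtain it by exponential tilting of a renewal equation. The use of martingales and renewal equations for the smoothing process, and the monotonicity of its energy, are taken from \cite{BB}; see \cite{S} for related work on the averaging process. For $d=1$ our estimate covers $|x-y|=o(t^{7/8})$. The exponent $7/8$ was recently shown to be critical for the averaging process on $\Z$ by Drillick, Parekh and Sau \cite{DPS}.

\section{Construction and preliminary estimates}\label{sec:pre}

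The material in this section is essentially known; see \cite{LS,B,BB}.

We write $|x|$ for the Euclidean norm, $B_r=\{y\in\Z^d:|y|\le r\}$, and $x\lra y$ if $x$ and $y$ are neighbors. The origin is $\bzero$ and the first coordinate vector is $\be_1$. Unless stated otherwise, $C$ is a positive finite constant which depends only on $d$ and may change from line to line. For functions on $\Z^d$, let $\langle f,g\rangle=\sum_x f(x)g(x)$ and
\[
\Delta f(x)=\frac1{2d}\sum_{y\lra x}(f(y)-f(x)),\qquad
\calE(f)=-\langle f,\Delta f\rangle=\frac1{2d}\sum_{\{x,y\}}(f(x)-f(y))^2,
\]
where the last sum is over edges. Let $P_t=e^{t\Delta}$ and $p_t=P_t\delta_\bzero$, and let
\[
\bar p_t(y)=(d/(2\pi t))^{d/2}e^{-d|y|^2/(2t)}
\]
be the corresponding Gaussian density. For $\zeta\in\mathbb C^d$,
\begin{equation}\label{mgf}
\sum_z e^{\zeta\cdot z}p_t(z)=e^{t\Lambda(\zeta)},\qquad
\Lambda(\zeta)=\frac1d\sum_{j=1}^d(\cosh\zeta_j-1).
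\end{equation}
The choice $\zeta=t^{-1/2}y/|y|$ gives
\begin{equation}\label{tail}
p_t(y)\le Ce^{-|y|/\sqrt t},\qquad t\ge1 .
\end{equation}
Integrals in $\xi$ are over $[-\pi,\pi]^d$, with Lebesgue measure normalized to have mass one. The function $\phi(\xi)=-\Lambda(i\xi)=\frac1d\sum_j(1-\cos\xi_j)$ is comparable to $|\xi|^2$ on this set, so
\begin{equation}\label{gauss}
\int|\xi|^m e^{-t\phi(\xi)}\dd\xi\le C(1+t)^{-(d+m)/2},\qquad 0\le m\le4,\ t\ge0 .
\end{equation}

The hits are given by independent rate one Poisson processes $N^x$, $x\in\Z^d$, defined on the whole time axis. The initial state $\calM_0$ is an arbitrary random element of $[0,\infty)^{\Z^d}$, independent of these processes. The state space carries the product topology.

For $s\le t$, consider the nearest neighbor paths from $y$ at time $s$ to $x$ at time $t$ which jump exactly when their current position is hit during $(s,t]$. Give a path with $n$ jumps the weight $(2d)^{-n}$, and let $K_{s,t}(y,x)$ be the total weight. Then $\sum_xK_{s,t}(y,x)=1$ and $K_{s,t}K_{t,u}=K_{s,u}$. By \cite[Proposition 2.1]{B} and its proof, only finitely many of these paths end at a given vertex, a.s., and
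\begin{equation}\label{rep}
M^x_t=\sum_y M^y_0K_{0,t}(y,x).
\end{equation}

Let $R(t)$ be the largest $|y|$ such that $K_{-r,0}(y,\bzero)>0$ for some $r\in[0,t]$. If $R(t)\ge n$, then there are vertices $x_n\lra\dots\lra x_1\lra\bzero$ such that $x_n,\dots,x_1$ are hit in this order during $(-t,0]$. The expected number of such sequences of hits gives
\begin{equation}\label{range}
\P(R(t)\ge n)\le (2dt)^n/n!,\qquad n\ge1 .
\end{equation}

For a finitely supported $f$, let $v_r$, $r\ge0$, be the right continuous version of
\[
v_r(y)=\sum_xK_{-r,0}(y,x)f(x).
\]
This is the \emph{smoothing process}. When $-r$ passes a hit at $y$, the value at $y$ is replaced by the average of the neighboring values, that is, it changes by $\Delta v_{r-}(y)$. Let $\wt N^y_r$ be the number of hits at $y$ in $[-r,0)$ minus $r$. Then $\mathrm{d}v_r(y)=\Delta v_r(y)\dd r+\Delta v_{r-}(y)\dd\wt N^y_r$. By variation of constants, and since $\sum_y\Delta v_r(y)=0$,
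\begin{align}
v_t(y)&=P_tf(y)+\sum_z\int_0^t p_{t-r}(y-z)\Delta v_{r-}(z)\dd\wt N^z_r,\label{duh}\\
X_t:=\sum_yv_t(y)&=\sum_yf(y)+\sum_z\int_0^t\Delta v_{r-}(z)\dd\wt N^z_r.\label{mart}
\end{align}
We have $|v_r|\le\max|f|$, and the support of $v_r$ is controlled by \eqref{range}. Hence the stochastic integrals are square integrable, have mean zero and satisfy the It\^o isometry. In particular,
\begin{equation}\label{mean}
\E K_{0,t}(y,x)=p_t(y-x).
\end{equation}

\begin{proposition}\label{prop:W}
Almost surely, the limit
\[
W^x_t=\lim_{s\to-\infty}\sum_yK_{s,t}(y,x)
\]
exists for all $t\in\R$ and $x\in\Z^d$. The process $\calW_t=\{W^x_t,x\in\Z^d\}$ is a stationary meteor process, $\E W^x_t=1$, and $\Var\langle f,\calW_0\rangle\le\calE(f)$ for finitely supported $f$.
\end{proposition}

\begin{proof}
Let $D=\Delta v(y)$. Since $\calE(\delta_y)=1$,
\[
\calE(v+D\delta_y)=\calE(v)-2D\Delta v(y)+D^2=\calE(v)-D^2 .
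\]
Therefore the successive jumps $D_1,D_2,\dots$ of the martingale $X$ satisfy
\begin{equation}\label{qv}
\sum_iD_i^2\le\calE(f),\quad\text{a.s.}
\end{equation}
So $\E(X_t-X_0)^2\le\calE(f)$, and $X_t$ converges a.s.\ and in $L^2$. Taking $f=\delta_x$, we see that $W^x_0$ exists and has mean one. By linearity, $X_\infty=\langle f,\calW_0\rangle$. The same argument applies at all integer times. The identity $K_{s,t}K_{t,u}=K_{s,u}$, in which the sums are finite, then gives the limit at all times and shows that $W^x_u=\sum_yW^y_tK_{t,u}(y,x)$. Finally, $\calW_t$ depends only on the hits up to time $t$, and its law does not depend on $t$.
\end{proof}

The law of $\calW_0$ is the limit law of the process started with all masses equal to one, so it is the distribution $Q_\infty$ of \cite{B}. For $c\ge0$, let $Q^{(c)}$ be the law of $c\calW_0$. For a probability measure $\nu$ on $[0,\infty)$, let
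\[
Q^\nu=\int Q^{(c)}\,\nu(\mathrm{d}c).
\]
All these distributions are stationary.

\begin{remark}\label{ident}
The average of $\calW_0$ over $B_r$ has mean one and variance at most $1/|B_r|$. So under $Q^\nu$ the average mass in $B_r$ converges in distribution to $\nu$ as $r\to\infty$. Hence $Q^\nu$ determines $\nu$.
\end{remark}

\section{Local limit theorem}\label{sec:llt}

Let $\gamma(t)=1+\int_0^t(1+r)^{-d/2}\dd r$. We have $1\le\gamma(t)\le1+t$. For large $t$, $\gamma(t)$ is of order $\sqrt t$ if $d=1$, of order $\log t$ if $d=2$, and bounded if $d\ge3$.

\begin{theorem}\label{llt}
(i) There exist $\eps_1>0$ and $t_1<\infty$ such that, if $t\ge t_1$ and $|y|^4\gamma(t)\le\eps_1t^4$, then
\[
\E\left(\frac{K_{0,t}(y,\bzero)}{p_t(y)}-W^\bzero_t\right)^2\le C\left(\frac1t+\frac{|y|^2}{t^2}+\frac{|y|^4\gamma(t)}{t^4}\right).
\]

(ii) For every $x\in\Z^d$,
\begin{equation}\label{lltg}
\eps(t,x):=\max_{|y|\le t^{3/5}}\left\|\frac{K_{0,t}(y,x)}{\bar p_t(y)}-W^x_t\right\|_{L^2}\to0\quad\text{as }t\to\infty .
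\end{equation}
\end{theorem}

The proof compares \eqref{duh} with \eqref{mart} for $f=\delta_\bzero$. Both formulas contain the same noise. Most of its variance comes from bounded $r$ and $z$, where $p_{t-r}(y-z)$ is close to $p_t(y)$. The remaining part has to be estimated along the unlikely route from $y$ to the origin. For this purpose we introduce, for $\theta\in\R^d$,
\[
\chi_\theta(t,z)=e^{\theta\cdot z-t\Lambda(\theta)},\qquad q_t(z)=\chi_\theta(t,z)p_t(z).
\]
By \eqref{mgf}, $q_t$ is a probability distribution. Writing $\zeta=\theta+i\xi$, we have
\begin{align}
q_t(z)&=\int e^{-i\xi\cdot z}e^{t(\Lambda(\zeta)-\Lambda(\theta))}\dd\xi,\label{inv}\\
\Re\Lambda(\zeta)-\Lambda(\theta)&=-\frac1d\sum_j(1-\cos\xi_j)\cosh\theta_j\le-\phi(\xi).\label{real}
\end{align}
Together with \eqref{gauss}, these formulas give
\begin{equation}\label{qbd}
\sum_zq_t(z)^2\le\max_zq_t(z)\le C(1+t)^{-d/2}.
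\end{equation}
Since $\Lambda$ and its gradient vanish at the origin, for $|\theta|\le1$ we also have
\begin{equation}\label{taylor}
|\Lambda(\zeta)|\le C|\zeta|^2,\qquad|\Lambda(\zeta)-\Lambda(i\xi)|\le C(|\theta||\xi|+|\theta|^2).
\end{equation}

\begin{lemma}\label{key}
There exists $\eps_0\in(0,1/16]$ such that, for all $t\ge1$, $y\in\Z^d$ and $\theta\in\R^d$ with $|\theta|^4\gamma(t)\le\eps_0$,
\begin{equation}\label{keyeq}
\chi_\theta(t,y)^2\,\E\big(K_{0,t}(y,\bzero)-p_t(y)W^\bzero_t\big)^2\le Ct^{-d}\big(t^{-1}+|\theta|^2+|\theta|^4\gamma(t)\big).
\end{equation}
\end{lemma}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem \ref{llt}]
(i) Choose $\theta$ so that $\nabla\Lambda(\theta)=y/t$, that is, $\sinh\theta_j=y_jd/t$. Then $|\theta|\le d|y|/t$, so Lemma \ref{key} applies if $\eps_1=\eps_0/d^4$. By \eqref{inv},
\[
q_t(y)=\int\exp\big(t[\Lambda(\theta+i\xi)-\Lambda(\theta)-i\xi\cdot\nabla\Lambda(\theta)]\big)\dd\xi .
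\]
The expression in square brackets has real part at most $-\phi(\xi)$. It equals $-\frac12\xi\cdot\Lambda''(\theta)\xi+O(|\xi|^3)$, uniformly in $|\theta|\le1$, where $\Lambda''$ is the Hessian. We rescale $\xi$ by $\sqrt t$ and use dominated convergence to obtain
\begin{equation}\label{saddle}
\chi_\theta(t,y)p_t(y)=q_t(y)=(1+o(1))(2\pi t)^{-d/2}(\det\Lambda''(\theta))^{-1/2}
\end{equation}
as $t\to\infty$, uniformly over the range of $y$ in (i). Part (i) follows on dividing \eqref{keyeq} by $q_t(y)^2$.

(ii) We have $\Lambda''(\bzero)=d^{-1}I$ and, by Taylor expansion,
\[
\theta\cdot y-t\Lambda(\theta)=d|y|^2/(2t)+O(|y|^3/t^2).
\]
So \eqref{saddle} shows that $p_t(y)/\bar p_t(y)\to1$ uniformly in $|y|\le2t^{3/5}$. Hence, for fixed $x$, $p_t(y-x)/\bar p_t(y)\to1$ uniformly in $|y|\le t^{3/5}$. By (i) and shift invariance, $K_{0,t}(y,x)/p_t(y-x)-W^x_t\to0$ in $L^2$, uniformly in the same range. Since $\|W^x_t\|_{L^2}$ is a finite constant, \eqref{lltg} follows.
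\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $u_r$ be the smoothing process with $u_0=\delta_\bzero$. By a shift of time, the pair $(K_{0,t}(y,\bzero),W^\bzero_t)$ has the same law as $(u_t(y),W^\bzero_0)$.

\medskip
{\it Step 1}.
Let
\[
g(r,z)=\E(\Delta u_r(z))^2,\qquad k(r,z)=(\Delta p_r(z))^2,
\]
and let $*$ denote convolution on $[0,\infty)\times\Z^d$. We apply $\Delta$ to \eqref{duh} and use the It\^o isometry to get the renewal equation $g=k+k*g$. By Plancherel's identity,
\begin{equation}\label{half}
\int_0^\infty\sum_zk(r,z)\dd r=\int_0^\infty\!\!\int\phi^2e^{-2r\phi}\dd\xi\dd r=\frac12\int\phi\dd\xi=\frac12 .
\end{equation}
Since $0\le g\le1$, the remainder after $n$ iterations of the equation is at most $2^{-n}$. Hence $g=\sum_{n\ge1}k^{*n}$. Put $g_\theta=\chi_\theta^2g$ and $k_\theta=\chi_\theta^2k$. The function $\chi_\theta$ is multiplicative, so
\begin{equation}\label{series}
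g_\theta=\sum_{n\ge1}k_\theta^{*n}.
\end{equation}

\medskip
{\it Step 2}.
We claim that $\eps_0$ can be chosen so that, whenever $|\theta|^4\gamma(r)\le16\eps_0$,
\begin{align}
\sum_zg_\theta(r,z)&\le C(1+r)^{-d/2}\big((1+r)^{-2}+|\theta|^4\big),\label{g1}\\
\max_zg_\theta(r,z)&\le C(1+r)^{-d}\big((1+r)^{-2}+|\theta|^4\big).\label{g2}
\end{align}

Let $|\theta|\le1$. The Fourier transform of $z\mapsto\chi_\theta(s,z)\Delta p_s(z)$ is $\Lambda(\zeta)e^{s(\Lambda(\zeta)-\Lambda(\theta))}$. By \eqref{real}, its modulus is at most $|\Lambda(\zeta)|e^{-s\phi(\xi)}$. By \eqref{taylor}, the bound $|\xi|^2\le C\phi(\xi)$ and Young's inequality for products,
\begin{equation}\label{symb}
|\Lambda(\zeta)|^2\le\tfrac54\phi(\xi)^2+C|\theta|^4 .
\end{equation}
Plancherel's identity and \eqref{gauss} now give \eqref{g1} with $k_\theta$ in place of $g_\theta$, for all $r\ge0$. Fourier inversion gives \eqref{g2} for $k_\theta$ in the same way. Moreover, by \eqref{half} and \eqref{symb},
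\begin{equation}\label{defect}
\int_0^r\sum_zk_\theta(s,z)\dd s\le\frac58+C|\theta|^4\gamma(r)\le\frac34,
\end{equation}
provided $|\theta|^4\gamma(r)\le16\eps_0$ and $\eps_0$ is small enough. We fix such an $\eps_0\le1/16$.

In the integral defining $k_\theta^{*n}(r,\cdot)$, the $n$ time variables add up to $r$, so at least one of them is not less than $r/n$. Let $\|\cdot\|$ be either the $\ell^1$ norm or the $\ell^\infty$ norm. We bound the corresponding factor in this norm, bound the other factors in $\ell^1$, and use \eqref{defect}. This gives
\[
\|k_\theta^{*n}(r,\cdot)\|\le n(3/4)^{n-1}\sup_{r/n\le s\le r}\|k_\theta(s,\cdot)\| .
\]
Since $1+r/n\ge(1+r)/n$, the supremum is at most $n^{d+2}$ times the right hand side of \eqref{g1} or \eqref{g2}, respectively. We sum over $n$ in \eqref{series} to obtain the claim.

\medskip
{\it Step 3}.
Let $t$, $y$ and $\theta$ be as in the lemma. By \eqref{duh} and \eqref{mart},
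\begin{equation}\label{err}
u_t(y)-p_t(y)W^\bzero_0=\sum_z\int_0^\infty\big(\bone_{\{r\le t\}}p_{t-r}(y-z)-p_t(y)\big)\Delta u_{r-}(z)\dd\wt N^z_r .
\end{equation}
So the left hand side of \eqref{keyeq} equals $\int_0^\infty\sum_za(r,z)^2g(r,z)\dd r$, where
\[
a(r,z)=\bone_{\{r\le t\}}\chi_\theta(r,z)q_{t-r}(y-z)-q_t(y).
\]
Let $\rho=\min(t/2,|\theta|^{-2})$. Since $1/\rho\le2/t+|\theta|^2$, it suffices to bound the integral by $Ct^{-d}(\rho^{-1}+|\theta|^4\gamma(t))$.

For $r\ge\rho$, we treat the two terms of $a(r,z)$ separately. By \eqref{qbd} and by \eqref{g1} with zero tilt,
\[
q_t(y)^2\int_\rho^\infty\sum_zg(r,z)\dd r\le Ct^{-d}\rho^{-1}.
\]
By \eqref{qbd} and \eqref{g1},
\[
\int_\rho^{t/2}\sum_zq_{t-r}(y-z)^2g_\theta(r,z)\dd r\le Ct^{-d}\big(\rho^{-1}+|\theta|^4\gamma(t)\big).
\]
By \eqref{qbd} and \eqref{g2},
\[
\int_{t/2}^t\sum_zq_{t-r}(y-z)^2g_\theta(r,z)\dd r\le Ct^{-d}(t^{-2}+|\theta|^4)\gamma(t).
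\]
As $t^{-2}\gamma(t)\le2/t\le1/\rho$, all three bounds are of the required size.

\medskip
{\it Step 4}.
Let $r\le\rho$, and put $w=\zeta\cdot z-r\Lambda(\zeta)$. By \eqref{inv},
\[
a(r,z)=\int e^{-i\xi\cdot y}e^{t(\Lambda(\zeta)-\Lambda(\theta))}(e^w-1)\dd\xi .
\]
We have $|e^w-1|\le|w|(1+|e^w|)$. Since $r\le t/2$ and $\Lambda(\theta)\ge0$, \eqref{real} yields
\[
\big|e^{t(\Lambda(\zeta)-\Lambda(\theta))}e^w\big|=\chi_\theta(r,z)\big|e^{(t-r)(\Lambda(\zeta)-\Lambda(\theta))}\big|\le e^{\theta\cdot z}e^{-t\phi(\xi)/2}.
\]
Also $|w|\le|\zeta||z|+Cr|\zeta|^2$. Both $|\theta|$ and $t^{-1/2}$ are at most $\rho^{-1/2}$, so \eqref{gauss} gives $\int|\zeta|^me^{-t\phi/2}\dd\xi\le Ct^{-d/2}\rho^{-m/2}$ for $m=1,2$. Using $r^2/\rho^2\le r/\rho$, we conclude that
\begin{equation}\label{asmall}
a(r,z)^2\le Ct^{-d}\rho^{-1}(|z|^2+r)(1+e^{2\theta\cdot z}).
\end{equation}

Let $b=\eps_0^{1/4}(1+r)^{-1/2}$. We have $|z|^2+r\le C(1+r)\sum_{\be\lra\bzero}e^{2b\be\cdot z}$. Let $\theta'$ be any of the vectors $b\be$ or $\theta+b\be$, with $\be\lra\bzero$. Since $b^4\gamma(r)\le\eps_0$ and $|\theta|^4\gamma(r)\le\eps_0$, we have $|\theta'|^4\gamma(r)\le16\eps_0$. Since $|\theta|^2(1+r)\le2$, we also have $|\theta'|^2\le C/(1+r)$, and therefore $r\Lambda(\theta')\le C$. Thus \eqref{g1}, applied to $\theta'$, gives
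\[
\sum_ze^{2\theta'\cdot z}g(r,z)\le C(1+r)^{-d/2-2}.
\]
This and \eqref{asmall} imply that
\[
\int_0^\rho\sum_za(r,z)^2g(r,z)\dd r\le Ct^{-d}\rho^{-1}\int_0^\infty(1+r)^{-d/2-1}\dd r\le Ct^{-d}\rho^{-1},
\]
which completes the proof.
\end{proof}

\section{Stationary distributions and their domains of attraction}\label{sec:conv}

A family of random variables $Y_t\ge0$ will be called \emph{tight} if
\[
\lim_{L\to\infty}\limsup_{t\to\infty}\P(Y_t>L)=0 .
\]
Limits in distribution are always probability measures on $[0,\infty)$ or on $[0,\infty)^{\Z^d}$. We will use the following two averages of the initial state,
\[
G_t=\sum_{y\in B_t}\bar p_t(y)M^y_0,\qquad A_r=\frac1{|B_r|}\sum_{y\in B_r}M^y_0 .
\]

\begin{theorem}\label{main}
Let $d\ge1$ and let $\calM_0$ have an arbitrary distribution on $[0,\infty)^{\Z^d}$.

(i) The family $M^\bzero_t$ is tight if and only if the family $G_t$ is tight. In that case, for every $x\in\Z^d$,
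\[
M^x_t-G_tW^x_t\to0\quad\text{in probability, as }t\to\infty .
\]

(ii) $\calM_t$ converges in distribution as $t\to\infty$ if and only if $G_t$ does. If the limit law of $G_t$ is $\nu$, then the limit law of $\calM_t$ is $Q^\nu$.

(iii) The stationary distributions of the meteor process are exactly the measures $Q^\nu$. The extremal ones are $Q^{(c)}$, $c\ge0$.
\end{theorem}

The obstacle is that distant masses may be so large that the conditional mean of $M^x_t$ given $\calM_0$ is infinite. We get around it by positivity. The local limit theorem gives a lower bound for $M^\bzero_t$ which ignores distant masses. So tightness at a much later time bounds, by a power of $t$, the total mass that can reach $x$ by time $t$. This bound suffices to discard everything outside the range of \eqref{lltg}.

\begin{proof}
For $t\ge1$, let
\[
\wh G_t=\sum_{|y|\le t^{3/5}}\bar p_t(y)M^y_0,\qquad\wh M^x_t=\sum_{|y|\le t^{3/5}}M^y_0K_{0,t}(y,x).
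\]
Then $\wh G_t\le G_t$ and $\wh M^x_t\le M^x_t$.

\medskip
{\it Step 1}.
Since $\calM_0$ is independent of the hits, Minkowski's inequality and \eqref{lltg} give
\begin{equation}\label{mink}
\E\big((\wh M^x_t-\wh G_tW^x_t)^2\mid\calM_0\big)\le\eps(t,x)^2\,\wh G_t^2 .
\end{equation}
Let $\beta=\P(W^\bzero_0\ge1)$. This number is positive because $\E W^\bzero_0=1$. By \eqref{mink} and Chebyshev's inequality, for all large $t$,
\[
\P(M^\bzero_t\ge\wh G_t/2\mid\calM_0)\ge\beta-4\eps(t,\bzero)^2\ge\beta/2 .
\]
Hence $\P(\wh G_t>2L)\le(2/\beta)\P(M^\bzero_t>L)$ for all $L$. We see that $\wh G_t$ is tight if either $M^\bzero_t$ or $G_t$ is tight.

\medskip
{\it Step 2}.
Assume that $\wh G_t$ is tight. For $r\ge1$ we have $\bar p_{r^2}\ge r^{-d}/C$ on $B_r$, so $A_r\le C\wh G_{r^2}$. Thus
\begin{equation}\label{Atight}
\text{the family $A_r$ is tight.}
\end{equation}
Fix $x$ and let $b_t=\max_{|y|>t^{3/5}}(\bar p_t(y)+p_t(y-x))$. By \eqref{tail}, $b_t$ tends to zero faster than any power of $t$. In view of \eqref{Atight},
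\[
Z_t:=b_t\,|B_{t^2}|\,A_{t^2}\to0\quad\text{in probability.}
\]
We have $0\le G_t-\wh G_t\le Z_t$, so $G_t-\wh G_t\to0$ in probability.

By \eqref{range}, with probability tending to one, $K_{0,t}(y,x)=0$ for all $y\notin B_{t^2}$. On this event, \eqref{rep} shows that $M^x_t-\wh M^x_t$ is equal to
\[
Y_t:=\sum_{t^{3/5}<|y|\le t^2}M^y_0K_{0,t}(y,x).
\]
By \eqref{mean}, $\E(Y_t\mid\calM_0)\le Z_t$. So $\P(Y_t>\delta)\le\E\min(1,Z_t/\delta)\to0$ for every $\delta>0$. Hence $M^x_t-\wh M^x_t\to0$ in probability.

Finally, $\wh M^x_t-\wh G_tW^x_t\to0$ in probability, by \eqref{mink} and tightness of $\wh G_t$. The three limits show that $M^x_t-G_tW^x_t\to0$ in probability, and that both $G_t$ and $M^x_t$ are tight. Together with Step 1, this proves (i).

\medskip
{\it Step 3}.
The field $\calW_t$ is independent of $G_t$ and has law $Q^{(1)}$. So if the family $G_t$ is tight and converges in distribution to $\nu$ along a sequence of times tending to infinity, then by (i), $\calM_t$ converges in distribution to $Q^\nu$ along this sequence. This proves the ``if'' part of (ii) and identifies the limit.

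Conversely, suppose that $\calM_t$ converges in distribution to some $Q$. By (i), $G_t$ is tight. Every subsequential limit law $\nu$ of $G_t$ satisfies $Q^\nu=Q$. By Remark \ref{ident} there is only one such $\nu$, so $G_t$ converges in distribution. This proves (ii).

If $Q$ is stationary, we apply (ii) with initial distribution $Q$ and find that $Q=Q^\nu$ for some $\nu$. Thus $\nu\mapsto Q^\nu$ is an affine bijection onto the set of stationary distributions, and (iii) follows.
\end{proof}

The next result is an analogue of the stabilization criterion of Repnikov and Eidel'man \cite{RE} for the heat equation.

\begin{corollary}\label{balls}
Let $c\in[0,\infty)$.

(i) If the law of $\calM_t$ converges to $Q^{(c)}$, then $A_r\to c$ in probability as $r\to\infty$.

(ii) If $A_r\to c$ in probability and $\sup_r\E\log(1+A_r)<\infty$, then the law of $\calM_t$ converges to $Q^{(c)}$.

(iii) If $\calM_0$ is deterministic, then $\calM_t$ converges in distribution if and only if $A_r$ has a finite limit. If this limit is $c$, then the limit law is $Q^{(c)}$.
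\end{corollary}

\begin{proof}
By Theorem \ref{main} and Remark \ref{ident}, convergence to $Q^{(c)}$ is equivalent to $G_t\to c$ in probability. For $t\ge1$ and $a\ge0$, let $r(t,a)=\min(t,\sqrt{2at/d})$ and
\[
U_t(a)=(d/(2\pi t))^{d/2}\,|B_{r(t,a)}|\,A_{r(t,a)},\qquad U(a)=\omega_d(a/\pi)^{d/2},
\]
where $\omega_d$ is the volume of the unit ball. The coefficient of $A_{r(t,a)}$ is at most $C(1+a)^{d/2}$, and it tends to $U(a)$ as $t\to\infty$. The functions $U_t$ and $U$ are distribution functions of measures on $[0,\infty)$. For $s>0$, the Laplace transforms of these measures are
\begin{equation}\label{laplace}
\int e^{-sa}U_t(\mathrm{d}a)=s^{-d/2}\sum_{y\in B_t}\bar p_{t/s}(y)M^y_0,\qquad\int e^{-sa}U(\mathrm{d}a)=s^{-d/2}.
\end{equation}

(i) Fix $s>0$. The sum in \eqref{laplace} differs from $G_{t/s}$ only by the terms with $|y|$ between $t$ and $t/s$. For these terms, $\bar p_{t/s}(y)$ is exponentially small in $t$. By \eqref{Atight}, the difference tends to zero in probability. So the Laplace transform of $U_t$ tends to $cs^{-d/2}$ in probability.

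Every sequence of times tending to infinity has a subsequence along which this convergence holds a.s.\ for all rational $s>0$, and then for all $s>0$ by monotonicity. By the continuity theorem \cite[XIII.1, Theorem 2a]{F}, pointwise convergence of the Laplace transforms implies convergence of the distribution functions at continuity points of the limit. Thus $U_t(d/2)\to cU(d/2)$ a.s.\ along the subsequence. This shows that $A_{\sqrt t}\to c$ in probability.

(ii) We have $G_t=\int_0^\infty U_t(a)e^{-a}\dd a$ and $\int_0^\infty U(a)e^{-a}\dd a=1$. For every $a>0$, $U_t(a)\to cU(a)$ in probability. Since $U_t$ is non-decreasing and $U$ is continuous, the convergence is uniform on bounded intervals, in probability. It remains to control large $a$.

Let $\kappa=\sup_r\E\log(1+A_r)$. By Markov's inequality, $\P(A_r>\exp(2^j/4))\le4\kappa2^{-j}$ for all $r$ and $j$. So, for each $t\ge1$ and $J\ge1$, outside an event of probability at most $4\kappa2^{-J}$,
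\[
\int_{2^J}^\infty U_t(a)e^{-a}\dd a\le\sum_{j>J}U_t(2^j)\exp(-2^{j-1})\le C\sum_{j>J}2^{jd/2}\exp(-2^j/4).
\]
We let $t\to\infty$ and then $J\to\infty$ to see that $G_t\to c$ in probability.

(iii) In this case $G_t$ is deterministic, so any limit law of $G_t$ is a point mass. The claim follows from Theorem \ref{main} and parts (i) and (ii).
\end{proof}

Under a moment bound, the process follows the solution of the heat equation at an explicit rate. This addresses the question in \cite{BB} mentioned in the introduction.

\begin{proposition}\label{rate}
Let $\alpha\in[1,2]$ and suppose that $\sup_y\|M^y_0\|_{L^\alpha}\le1$. Then
\[
\|M^x_t-(P_t\calM_0)(x)\,W^x_t\|_{L^\alpha}\le Ct^{-1/2},\qquad t\ge1,\ x\in\Z^d .
\]
For $\alpha=2$, the order $t^{-1/2}$ is optimal in every dimension.
\end{proposition}

\begin{proof}
We may assume that $x=\bzero$. Apply Lemma \ref{key} with $\theta=\eps_0^{1/4}(1+t)^{-1/2}y/|y|$, or with $\theta=\bzero$ if $y=\bzero$. This gives
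\[
\|K_{0,t}(y,\bzero)-p_t(y)W^\bzero_t\|_{L^2}\le Ct^{-(d+1)/2}e^{-|y|/(C\sqrt t)}.
\]
The sum of these bounds over $y$ is at most $Ct^{-1/2}$. The estimate follows from \eqref{rep}, independence and Minkowski's inequality.

For optimality, let $\calM_0$ be the indicator $\eta$ of $\{y:y_1\ge1\}$. We multiply \eqref{err} by $\eta(y)$, sum over $y$, and use the It\^o isometry and $g\ge k$ to obtain
\[
\E\big(M^\bzero_t-P_t\eta(\bzero)W^\bzero_t\big)^2\ge\int_0^1\big(P_{t-r}\eta(\be_1)-P_t\eta(\bzero)\big)^2k(r,\be_1)\dd r .
\]
By symmetry, $P_{t-r}\eta(\be_1)\ge1/2$ and
\[
P_t\eta(\bzero)=\frac12-\frac12\sum_{y:\,y_1=0}p_t(y)\le\frac12-\frac1{C\sqrt t}.
\]
Since $k(r,\be_1)$ is continuous in $r$ and positive at $r=0$, the integral is at least $1/(Ct)$.
\end{proof}

\begin{remark}\label{examples}
(i) Suppose that $\E M^x_0=1$ for all $x$, and that the average mass in a cube of side $n$ tends to one in $L^1$ as $n\to\infty$, uniformly in the position of the cube. Tiling $B_r$ by cubes of a large fixed side shows that $A_r\to1$ in $L^1$. So Corollary \ref{balls} (ii) gives convergence to $Q_\infty$.

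In particular, shift invariance can be dropped from \cite[Theorem 4.1]{B}, as conjectured in \cite[Remark 4.3 (ii)]{B}, if the mean and variance conditions are imposed at every location. That square integrable case is of the type treated in \cite{CKP}. Conditions at the origin and on the cubes $\{1,\dots,n\}^d$ alone do not suffice, since the indicator of the non-negative orthant leads to $Q^{(2^{-d})}$.

(ii) The cutoff in the definition of $G_t$ cannot be omitted. Take integers $r_1=2$ and $r_{n+1}\ge\exp(r_n^4)$, and independent events $E_n$ with $\P(E_n)=1/n$. Start with mass one everywhere, and add the mass $\exp(r_n^3)$ at $r_n\be_1$ if $E_n$ occurs. For $r_n\le t<r_{n+1}$ we have $G_t=1+o(1)$ outside $E_n$. So the law of $\calM_t$ converges to $Q_\infty$. However, infinitely many of the $E_n$ occur, so $\sum_y\bar p_t(y)M^y_0=(P_t\calM_0)(\bzero)=\infty$ for all $t>0$, a.s.

(iii) For general random initial states, $G_t$ cannot be replaced by $A_r$ in Theorem \ref{main}. For each $n$, we will choose positive integers $s_{n,1}<\dots<s_{n,n}\le T_n$. Let
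\[
y_{n,j}=s_{n,j}T_n\be_1,\qquad m_{n,j}=n/\bar p_{T_n^2}(y_{n,j})=n(2\pi/d)^{d/2}T_n^d\exp(s_{n,j}^2d/2).
\]
Start with mass one everywhere. For each $n$, select $j$ uniformly from $\{1,\dots,n\}$ and add the mass $m_{n,j}$ at $y_{n,j}$. Then $G_{T_n^2}\ge n$, so $M^\bzero_t$ is not tight.

The mass $m_{n,j}$ can contribute more than $2^{-n}$ to $A_r$ only if $r$ belongs to
\[
I_{n,j}=[\,s_{n,j}T_n,\ C_n\exp(s_{n,j}^2/2)\,T_n\,],
\]
where $C_n\ge1$ depends only on $n$ and $d$. For each $n$ in turn, we choose the $s_{n,j}$ rapidly increasing and then $T_n$ large, so that all intervals $I_{n,j}$ are disjoint. A given $r$ lies in at most one $I_{n,j}$, and the corresponding mass is selected with probability $1/n$. This probability tends to zero as $r\to\infty$. Outside this event,
\[
0\le A_r-1\le\sum_\ell\min(2^{-\ell},m_{\ell,\ell}/|B_r|),
\]
and the right hand side tends to zero. Thus $A_r\to1$ in probability, although $\calM_t$ does not converge.
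\end{remark}

\section{Flows and tracer particles}\label{sec:flow}

This section concerns the stationary process $\calW$. Let $O_t(z)=\int_{(0,t]}W^z_{s-}\dd N^z_s$ be the mass emitted from $z$ during $(0,t]$. For $x\lra y$, the net flow from $x$ to $y$ is
\[
F^{x,y}_t=\frac1{2d}\big(O_t(x)-O_t(y)\big).
\]
For $d=1$, it was shown in \cite[Theorem 5.1]{B} that $\Var F^{x,y}_t\le2$.

\begin{theorem}\label{flow}
For all $d\ge1$, $x\lra y$ and $t\ge0$,
\begin{align}
\E\exp(\lambda F^{x,y}_t)&\le\exp(2\lambda^2/d^2)\qquad\text{for }|\lambda|\le d/3,\label{flowexp}\\
\Var F^{x,y}_t&=(1-p_t(\bzero))/d^2 .\label{flowvar}
\end{align}
In particular, all moments of the flow are bounded uniformly in time.
\end{theorem}

For $d=1$, \eqref{flowvar} is a case of a formula derived in the physics literature by Hazra, Mukherjee and Pradhan \cite[(33)]{HMP}, who also computed variances for related models in higher dimensions. The exponential bound comes from the following consequence of \eqref{qv}.

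\begin{lemma}\label{expo}
If $f\in\ell^1(\Z^d)$ and $\calE(f)\le1/4$, then
\[
\E\exp\langle f,\calW_0-1\rangle\le e^{\calE(f)}.
\]
\end{lemma}

\begin{proof}
First let $f$ have finite support. The martingale $X$ in \eqref{mart} is piecewise constant. Let $\tau_i$ be its jump times. By \eqref{qv}, its jumps satisfy $|D_i|\le1/2$. The process $\Pi_t=\prod_{\tau_i\le t}(1+D_i)$ solves $\mathrm{d}\Pi_t=\Pi_{t-}\dd X_t$. So it is a positive local martingale, and $\E\Pi_t\le1$. Since $\log(1+D)\ge D-D^2$ for $|D|\le1/2$, \eqref{qv} gives
\[
\Pi_t\ge\exp(X_t-X_0-\calE(f)).
\]
The claim follows from Fatou's lemma, because $X_t-X_0\to\langle f,\calW_0-1\rangle$, a.s.

For general $f$, the functions $f_n=\operatorname{sgn}(f)(|f|-1/n)^+$ have finite support, satisfy $\calE(f_n)\le\calE(f)$ and converge to $f$ in $\ell^1$. We apply Fatou's lemma once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
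We will approximate the flow by linear functionals of $\calW_t-\calW_0$. The dynamics give $\calW_t-\calW_0=\Delta O_t$, and $\E O_t(z)=t$ for all $z$. Let
\[
h=\frac1{2d}(\delta_y-\delta_x),\qquad f_T=\int_0^TP_sh\dd s,\qquad V_T=\langle f_T,\calW_t-\calW_0\rangle .
\]
Then $f_T\in\ell^1$ and $\Delta f_T=P_Th-h$. Hence
\[
V_T=\langle\Delta f_T,O_t\rangle=F^{x,y}_t+\langle P_Th,O_t\rangle .
\]
The last term has $L^1$ norm at most $t\|P_Th\|_{\ell^1}$, which tends to zero as $T\to\infty$ by the classical local central limit theorem. So $V_T\to F^{x,y}_t$ in $L^1$.

If the edge is parallel to the $j$-th axis, then the Fourier transform of $f_T$ satisfies
\[
|\wh f_T(\xi)|^2=\frac{1-\cos\xi_j}{2d^2}\cdot\frac{(1-e^{-T\phi(\xi)})^2}{\phi(\xi)^2}.
\]
By symmetry, $1-\cos\xi_j$ can be replaced by $\phi$ when it is integrated against a function of $\phi$. Therefore
\[
\calE(f_T)=\int|\wh f_T|^2\phi\dd\xi=\frac1{2d^2}\int(1-e^{-T\phi})^2\dd\xi\le\frac1{2d^2}.
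\]
If $|\lambda|\le d/3$, then $\calE(2\lambda f_T)\le2\lambda^2/d^2<1/4$. By the Cauchy--Schwarz inequality, stationarity and Lemma \ref{expo},
\[
\E e^{\lambda V_T}\le\big(\E e^{2\lambda\langle f_T,\calW_t-1\rangle}\big)^{1/2}\big(\E e^{-2\lambda\langle f_T,\calW_0-1\rangle}\big)^{1/2}\le e^{2\lambda^2/d^2}.
\]
Fatou's lemma gives \eqref{flowexp}. The same bound shows that the variables $V_T^2$ are uniformly integrable, so $\Var V_T\to\Var F^{x,y}_t$.

By \cite[Theorem 1.9]{LS} or \cite[Theorem 3.4]{B}, $\Cov(W^z_0,W^{z'}_0)$ equals $1$ if $z=z'$, equals $-1/(2d)$ if $z\lra z'$, and vanishes otherwise. In other words, the covariance matrix of $\calW_0$ is $-\Delta$. By \eqref{mean}, $\E(\calW_t\mid\calW_0)=P_t\calW_0$. Hence
\[
\Var V_T=2\int|\wh f_T|^2\phi\,(1-e^{-t\phi})\dd\xi=\frac1{d^2}\int(1-e^{-T\phi})^2(1-e^{-t\phi})\dd\xi .
\]
We let $T\to\infty$ to obtain \eqref{flowvar}.
\end{proof}

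Now let $d=1$. We recall the non-crossing paths of \cite[Section 5]{B}. Define $\Gamma^j_0$, $j\in\Z$, by $\Gamma^0_0=0$ and $\Gamma^{j+1}_0-\Gamma^j_0=W^j_0$, and let
\[
\Gamma^j_t=\Gamma^j_0-F^{j-1,j}_t .
\]
Then $\Gamma^{j+1}_t-\Gamma^j_t=W^j_t$, and a hit at $j$ replaces both $\Gamma^j$ and $\Gamma^{j+1}$ by their average. The position $H^y_t$ of the tracer with label $y\in\R$ is the integer $j$ such that $\Gamma^j_t\le y<\Gamma^{j+1}_t$.

\begin{corollary}\label{tracer}
For all $y\in\R$, $t\ge0$ and $a>0$,
\[
\P(|H^y_t-H^y_0|>a)\le6e^{-a/12}.
\]
In particular, $\sup_{y,t}\E|H^y_t-H^y_0|^\alpha<\infty$ for every $\alpha\in(0,\infty)$.
\end{corollary}

\begin{proof}
We have $\Gamma^j_0-j=\pm\langle\bone_I,\calW_0-1\rangle$ for a finite interval $I$, and $\calE(\bone_I)\le1$. By Lemma \ref{expo}, $\E e^{\pm(\Gamma^j_0-j)/3}\le e^{1/9}$. By \eqref{flowexp}, $\E e^{\pm F^{j-1,j}_t/3}\le e^{2/9}$. The Cauchy--Schwarz inequality gives
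\[
\E e^{\pm(\Gamma^j_t-j)/6}\le e^{1/6},\qquad j\in\Z,\ t\ge0 .
\]
Note that $H^y_t\ge j$ if and only if $\Gamma^j_t\le y$. If $H^y_t\ge y+a$, then $\Gamma^j_t-j\le-a$ for $j=\lceil y+a\rceil$. If $H^y_t<y-a$, then $\Gamma^j_t-j>a-1$ for $j=\lceil y-a\rceil$. By Markov's inequality,
\[
\P(|H^y_t-y|>a)\le(e^{1/6}+e^{1/3})e^{-a/6}\le3e^{-a/6}.
\]
We apply this at times $0$ and $t$, with $a/2$ in place of $a$.
\end{proof}

\begin{remark}
Lemma \ref{expo} shows that $\E\exp(W^\bzero_0/2)<\infty$. For $d\ge3$, not all exponential moments are finite. Given that the origin is not hit during $(-T,0]$, the mean of $W^\bzero_0$ equals the expected number of vertices visited by simple random walk in time $T$. By transience, this is at least $T/C$. Jensen's inequality gives $\E\exp(\lambda W^\bzero_0)\ge\exp(-T+\lambda T/C)$ for all $T$ and $\lambda>0$. So the expectation is infinite for large $\lambda$.
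\end{remark}

\section{Other redistribution rules}\label{sec:gen}

Let $\mu$ be the step distribution of an irreducible random walk on $\Z^d$ with finite range. In the potlatch process with kernel $\mu$, a hit at $x$ moves the fraction $\mu(z)$ of the mass at $x$ to $x+z$, for every $z$. The kernels $K_{s,t}$ are defined as before, a jump by $z$ having weight $\mu(z)$. We define $\calW$ and $Q^\nu$ from these kernels as in Section \ref{sec:pre}. Constants may now depend on $\mu$.

\begin{theorem}\label{general}
(i) If $\mu$ has mean zero and covariance matrix $\Sigma$, then Theorem \ref{main} holds for the potlatch process with kernel $\mu$, with $\bar p_t$ replaced by the centered Gaussian density with covariance $t\Sigma$.

(ii) If the mean of $\mu$ is not zero, then the process has a stationary distribution which is not shift invariant.
\end{theorem}

\begin{proof}
{\it Step 1}.
Put
\[
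\Delta f(y)=\sum_z\mu(z)(f(y+z)-f(y)),\qquad\Lambda(\zeta)=\sum_z\mu(z)(e^{-\zeta\cdot z}-1),
\]
and let $p_t=e^{t\Delta}\delta_\bzero$ and $\phi(\xi)=-\Re\Lambda(i\xi)$. By irreducibility, $\phi$ is comparable to $|\xi|^2$. The counting argument for \eqref{range} gives $\P(R(t)\ge Cn)\le(Ct)^n/n!$. The first identity in \eqref{mgf}, formulas \eqref{gauss}, \eqref{rep} and \eqref{duh}--\eqref{mean}, and the equation $g=k+k*g$ hold without change.

The total mass of $k$, computed as in \eqref{half}, is now
\[
m=\int\frac{|\Lambda(i\xi)|^2}{2\phi(\xi)}\dd\xi .
\]
We have $2\phi(\xi)-|\Lambda(i\xi)|^2=1-|1+\Lambda(i\xi)|^2$. This is positive almost everywhere, because $\mu$ is not a point mass. So $m<1$, and $g$ has finite total mass $m/(1-m)$. By \eqref{mart}, the martingale $X$ for $f=\delta_\bzero$ is bounded in $L^2$. This replaces \eqref{qv} in the construction of the stationary process $\calW$ with mean one.

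The field $\calW_0$ is a shift covariant function of the i.i.d.\ family $\{N^x\}$. By the mean ergodic theorem, its averages over $B_r$ tend to one in $L^2$. Hence $Q^\nu$ determines $\nu$, as in Remark \ref{ident}. None of this depends on the mean of $\mu$.

\medskip
{\it Step 2}.
Suppose that $\mu$ has mean zero. Then $\Lambda\ge0$ on $\R^d$ and $\nabla\Lambda(\bzero)=\bzero$, so \eqref{tail} and \eqref{taylor} hold. For $|\theta|\le1$ and any $\delta>0$, the bounds \eqref{real} and \eqref{symb} become
\[
\Re\Lambda(\zeta)-\Lambda(\theta)\le-e^{-C|\theta|}\phi(\xi),\qquad|\Lambda(\zeta)|^2\le(1+\delta)|\Lambda(i\xi)|^2+C_\delta|\theta|^4 .
\]
Therefore the left hand side of \eqref{defect} is at most
\[
(1+\delta)e^{C|\theta|}m+C_\delta|\theta|^4\gamma(r).
\]
This is less than $(1+m)/2$ if first $\delta$ and then $\eps_0$ are chosen small. Elsewhere in Section \ref{sec:llt}, the factor $e^{-C|\theta|}$ changes only the constants. So the proof of Lemma \ref{key} applies, with $(1+m)/2$ in place of $3/4$.

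Since $\Lambda''(\bzero)=\Sigma$ is invertible, for small $|y|/t$ the equation $\nabla\Lambda(\theta)=y/t$ has a solution with $|\theta|\le C|y|/t$. It satisfies
\[
\theta\cdot y-t\Lambda(\theta)=y\cdot\Sigma^{-1}y/(2t)+O(|y|^3/t^2).
\]
With this $\theta$ and a small enough $\eps_1$, the proof of Theorem \ref{llt} gives \eqref{lltg}. The proof of Theorem \ref{main} uses only \eqref{lltg}, \eqref{tail} and the facts in Step 1. This proves (i).

\medskip
{\it Step 3}.
Suppose that $\mu$ has mean $\mathbf m\ne\bzero$. The function $s\mapsto\sum_z\mu(z)e^{-s\mathbf m\cdot z}$ equals one at $s=0$ and has a negative derivative there. By irreducibility, it tends to infinity as $s\to\infty$. So there is $\theta\ne\bzero$ such that $\mu'(z)=\mu(z)e^{\theta\cdot z}$ is a probability distribution. Let $\calW'$ be the stationary process with kernel $\mu'$ constructed in Step 1. Since $e^{-\theta\cdot(x+z)}\mu'(z)=e^{-\theta\cdot x}\mu(z)$, the masses $e^{-\theta\cdot x}(W')^x_t$ form a stationary potlatch process with kernel $\mu$. Their means are $e^{-\theta\cdot x}$, which proves (ii).
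\end{proof}

We do not classify the stationary distributions in the case of non-zero mean.

\begin{thebibliography}{99}

\bibitem{A} E.~D. Andjel, Invariant measures and long time behaviour of the smoothing process, \emph{Ann. Probab.} 13 (1985), 62--71.

\bibitem{BB} S.~Banerjee and K.~Burdzy, Rates of convergence to equilibrium for potlatch and smoothing processes, \emph{Ann. Probab.} 49 (2021), 1129--1163.

\bibitem{BBPS} S.~Billey, K.~Burdzy, S.~Pal and B.~E. Sagan, On meteors, earthworms and WIMPs, \emph{Ann. Appl. Probab.} 25 (2015), 1729--1779.

\bibitem{B} K.~Burdzy, Meteor process on $\Z^d$, \emph{Probab. Theory Related Fields} 163 (2015), 667--711; arXiv:1312.6865.

\bibitem{CKP} J.~T. Cox, A.~Klenke and E.~A. Perkins, Convergence to equilibrium and linear systems duality, in \emph{Stochastic Models}, CMS Conf. Proc. 26, Amer. Math. Soc., 2000, 41--66.

\bibitem{DeG} J.-D. Deuschel and X.~Guo, Quenched local central limit theorem for random walks in a time-dependent balanced random environment, arXiv:1710.05508.

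\bibitem{DPS} H.~Drillick, S.~Parekh and F.~Sau, The critical KPZ scale for the averaging process, arXiv:2607.21443.

\bibitem{DuG} A.~Dunlap and Y.~Gu, A quenched local limit theorem for stochastic flows, arXiv:2105.07907.

\bibitem{F} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{HMP} A.~Hazra, A.~Mukherjee and P.~Pradhan, Hyperuniformity in mass transport processes with center-of-mass conservation: some exact results, arXiv:2410.00613.

\bibitem{HL} R.~Holley and T.~M. Liggett, Generalized potlatch and smoothing processes, \emph{Z. Wahrsch. Verw. Gebiete} 55 (1981), 165--195.

\bibitem{L} T.~M. Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{LS} T.~M. Liggett and F.~Spitzer, Ergodic theorems for coupled random walks and other systems with locally interacting components, \emph{Z. Wahrsch. Verw. Gebiete} 56 (1981), 443--468.

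\bibitem{RE} V.~D. Repnikov and S.~D. Eidel'man, Necessary and sufficient conditions for the establishment of a solution of the Cauchy problem, \emph{Dokl. Akad. Nauk SSSR} 167 (1966), 298--301.

\bibitem{R} M.~Roussignol, Un processus de saut sur $\R$ \`a une infinit\'e de particules, \emph{Ann. Inst. H. Poincar\'e Sect. B} 16 (1980), 101--108.

\bibitem{S} F.~Sau, Concentration and local smoothness of the averaging process, arXiv:2311.14176.

\end{thebibliography}

\end{document}
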